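\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bs}{\boldsymbol}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Macroscopic Bethe strings]{Macroscopic Bethe strings of the Heisenberg ferromagnet: existence and stability}
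\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the periodic spin-$\frac12$ Heisenberg ferromagnet with $L$ sites, in the regime where the number and the size of the Bethe roots are both of order $L$. The roots are then expected to line up on the branch cuts of a hyperelliptic curve. The stability problem asks which curves, and which cuts, come from actual eigenstates. We prove that every admissible curve does. Given any number of disjoint cuts whose density is less than one wherever the tangent is vertical, we construct an exact eigenstate with prescribed numbers of roots along the cuts, prove that it is unique, and obtain the first two terms of its energy. We also show that the threshold one is sharp.
\end{abstract}

\maketitle
\tableofcontents

%=========================================================%
\section{Introduction}

We consider the Heisenberg Hamiltonian
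\[
H=\frac12\sum_{j=1}^L(1-\bs\sigma_j\cdot\bs\sigma_{j+1}),\qquad\bs\sigma_{L+1}=\bs\sigma_1,
\]
on $(\C^2)^{\otimes L}$, where $\bs\sigma_j$ is the vector of Pauli matrices at site $j$. Its eigenstates of spin $\frac L2-M$ and their energies are described by the Bethe equations
\begin{equation}\label{bethe}
\Bigl(\frac{u_j+\frac\ii2}{u_j-\frac\ii2}\Bigr)^L=\prod_{l\neq j}\frac{u_j-u_l+\ii}{u_j-u_l-\ii},\quad j=1,\dots,M,\qquad E=\sum_{j=1}^M\frac1{u_j^2+\frac14}.
\end{equation}
We are interested in the limit $L\to\infty$ in which $M/L$ and the rescaled roots $z_j=u_j/L$ remain of order one.

\subsection{Macroscopic strings}

This limit was introduced by Sutherland \cite{Su95} and studied further by Dhar and Shastry \cite{DS00}. It became central to the comparison of gauge theory with string theory in \cite{BMSZ03}. The roots are complex, and they appear to condense on arcs $\Gamma_1,\dots,\Gamma_K$, called macroscopic strings or cuts. If $\mu$ is their limiting distribution, a formal expansion of \eqref{bethe} gives the scalar Riemann--Hilbert problem
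\begin{equation}\label{kmmz}
p_++p_-=2\pi n_k\ \text{ on }\Gamma_k,\qquad p(z)\coloneqq\int\frac{\dd\mu(s)}{z-s}-\frac1{2z},\qquad n_k\in\Z.
\end{equation}
Kazakov, Marshakov, Minahan, and Zarembo \cite{KMMZ04} solved \eqref{kmmz} by Abelian integrals on a hyperelliptic curve of genus $K-1$, and matched the result with the finite-gap solutions of the classical Heisenberg magnet.

The expansion behind \eqref{kmmz} treats $u_j-u_l$ as large. This is false for neighboring roots. Their effect on the next order in $1/L$, known as the anomaly, was computed formally in \cite{BTZ05,HLPS05}; see also \cite{GK06}.

\subsection{The stability problem}

These computations assume that \eqref{bethe} has a solution of the expected shape. The assumption is delicate, because \eqref{bethe} is singular when two roots differ by $\ii$, that is, where a cut is vertical and has density one. Beisert, Tseytlin, and Zarembo \cite{BTZ05} were led to a consistency condition on the density. Bargheer, Beisert, and Gromov \cite{BBG08} then formulated the \emph{stability problem}, which contains two questions:
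\begin{enumerate}[(1)]
\item Is every admissible spectral curve realized by solutions of \eqref{bethe}?
\item Does a condition on the density guarantee that a given configuration of cuts is realized?
\end{enumerate}
Their study of one-cut and two-cut curves, supported by numerics, suggested a positive answer to (1), with the roots rearranging into so-called condensates when the density becomes too large. They left (2) open. The anisotropic chain is discussed along the same lines in \cite{MIG21}.

\subsection{Rigorous results on Bethe roots}

Completeness of the Bethe ansatz for $H$ was proved by Mukhin, Tarasov, and Varchenko \cite{MTV09}. Their theorem does not locate the roots. Existence and condensation are well understood for real roots; see \cite{YY66} and Kozlowski \cite{Ko18}. Roots on a complex arc also enter recent work on alternating sign matrices \cite{BO26}, in a different model and scaling.

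In Sutherland's limit, the exact results known to us concern the truncated equations in which the logarithm of each factor in \eqref{bethe} is replaced by its leading term. For one cut, these are solved by zeros of Laguerre polynomials \cite{SD01}, whose asymptotics are known \cite{KM01}; see also \cite{Mi20}. The truncated equations are of Heine--Stieltjes type, for which limits of solutions were studied in \cite{MR11}. They have no singularity at $u_j-u_l=\pm\ii$, and so they do not see the stability problem.

\subsection{Summary of results}

We work with the exact equations. Theorem~\ref{thm-curves} answers question (1) affirmatively. Theorem~\ref{thm-main} answers question (2) for any number of cuts: it suffices that the density be less than one at the points where a cut is vertical. This theorem produces an eigenstate with prescribed numbers of roots on the cuts, and it proves the anomaly formula. Theorem~\ref{thm-stable} shows that the threshold is sharp.

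The main object in the proofs is the Abelian integral $g=\int p\,\dd z$. As for the $g$-functions of Deift, Venakides, and Zhou \cite{DVZ94}, the cut $\Gamma_k$ is a level curve of $\Re(g-\pi n_kz)$, and this function increases on both sides of it. We show that, under the density condition, no other positive measure is compatible with the same curve. This rigidity confines the roots while we deform \eqref{bethe} to a model problem solved by Hermite polynomials. A degree argument then gives the exact solution.

\subsection{Contents}

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:g} proves the rigidity of the $g$-function, and Section~\ref{sec:local} analyzes Baxter's equation locally. Section~\ref{sec:deform} introduces the deformation and solves the model problem. Theorems~\ref{thm-main}, \ref{thm-curves}, and~\ref{thm-stable} are proved in Sections~\ref{sec:construct}, \ref{sec:curves}, and~\ref{sec:stable}, respectively. The two appendices contain an auxiliary lemma and the construction of solutions of \eqref{kmmz} with small fillings.

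%=========================================================%
\section{Main results}\label{sec:main}

\subsection{Notation}

We write $\hat\C=\C\cup\{\infty\}$, and $B(z,r)$ for an open disk. The Cauchy transform of a finite measure $\mu$ is $G_\mu(z)=\int(z-s)^{-1}\dd\mu(s)$, so that $\bar\partial G_\mu=\pi\mu$. Convergence of measures is tested against continuous functions with compact support in $\C$. We use three classical facts; see \cite[Sections 4.1 and 16.1]{Ho83}.
\begin{enumerate}[(F1)]
\item If $\mu_j\to\mu$ are positive measures of bounded mass, then $G_{\mu_j}\to G_\mu$ in $L^1_\loc$.
\item A sequence of subharmonic functions on $\C$ that vanish at $0$ and are locally uniformly bounded above has a subsequence converging in $L^1_\loc$, together with the gradients, to a subharmonic function.
\item (Ahlfors--Heins) Let $\xi\neq0$ be a real linear form on $\C$. If $W\not\equiv-\infty$ is subharmonic and $W\leq C\xi$ in $\{\xi>0\}$, then $W(ty)/t\to\theta\xi(y)$ in $L^1_\loc(\{\xi>0\})$ as $t\to\infty$, for some $\theta\in\R$.
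\end{enumerate}

The transfer matrices
\[
\hat T(u)=\tr_0\prod_{j=1}^L\Bigl(u+\frac\ii2\bs\sigma_0\cdot\bs\sigma_j\Bigr),
\]
where the index $0$ refers to an auxiliary copy of $\C^2$, commute with each other, with $H$, and with the total spin. They are self-adjoint for real $u$. A \emph{Bethe state} is a highest weight joint eigenvector of the $\hat T(u)$, taken up to a scalar. By \cite{MTV09}, the Bethe states of spin $\frac L2-M$ correspond bijectively to the polynomials $T$ for which Baxter's equation
\begin{equation}\label{baxter}
T(u)\mathsf Q(u)=(u+\tfrac\ii2)^L\mathsf Q(u-\ii)+(u-\tfrac\ii2)^L\mathsf Q(u+\ii)
\end{equation}
has polynomial solutions of degrees $M$ and $L+1-M$, and $T(u)$ is the eigenvalue of $\hat T(u)$. The Bethe roots $u_j$ are the zeros of the solution $\mathsf Q$ of degree $M$. If they avoid $\pm\frac\ii2$, the energy is given by \eqref{bethe}. From now on ``roots'' means the numbers $z_j=u_j/L$. To a Bethe state we attach
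\[
\mu^L\coloneqq\frac1L\sum_j\delta_{z_j},\qquad G^L\coloneqq G_{\mu^L},\qquad p^L\coloneqq G^L-\frac1{2z},\qquad\Delta^L(z)\coloneqq\frac{T(Lz)}{(Lz)^L}.
\]
In a sequence of Bethe states, $L$ always tends to infinity.

\subsection{Bethe states attached to a finite-gap solution}

Let $\dd\omega=\frac2\pi\sqrt{1-s^2}\,\dd s$ be the semicircle law on $[-1,1]$.

\begin{definition*}
A \emph{$K$-cut solution} with mode numbers $n_k\in\Z$ and fillings $\alpha_k>0$, where $\alpha\coloneqq\sum_k\alpha_k<\frac12$, is a measure $\mu=\mu_1+\dots+\mu_K$ with the following properties.
\begin{enumerate}[(i)]
\item $\mu_k$ is the image of $\alpha_k\omega$ under a map $\varphi_k$ which is holomorphic and injective near $[-1,1]$. The arcs $\Gamma_k=\varphi_k([-1,1])$ are disjoint.
\item $\varphi_k(-\bar s)=\overline{\varphi_k(s)}$, the arcs avoid $0$, and \eqref{kmmz} holds.
\end{enumerate}
\end{definition*}

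Condition (i) describes analytic arcs on which the density $\rho$ of $\mu$ with respect to arclength is analytic and positive, with square root zeros at the endpoints. By symmetry, $\Gamma_k$ meets $\R$ only at $x_k\coloneqq\varphi_k(0)$, where its tangent is vertical. We put $\Gamma=\bigcup_k\Gamma_k$, $G=G_\mu$, $G_k=G_{\mu_k}$, and
\[
\rho_*\coloneqq\max\{\rho(z):\text{the tangent to $\Gamma$ at $z$ is vertical}\}.
\]
The condition $\rho_*<1$ can be met in every genus, as we check in Appendix~\ref{app:small}.

\begin{proposition}[small fillings]\label{prop-small}
Let $n_1,\dots,n_K$ be distinct nonzero integers and let $a_1,\dots,a_K>0$. For small $\epsilon>0$ there is a $K$-cut solution with these mode numbers, with fillings $\epsilon^2a_k$, and with $\rho_*=O(\epsilon)$.
\end{proposition}

The subleading terms in our main theorem live on the hyperelliptic curve
\[
w^2=\prod_{k=1}^K(z-\varphi_k(1))(z-\varphi_k(-1)).
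\]
We take $w(z)$ holomorphic off $\Gamma$ with $w\sim z^K$ at infinity. Given numbers $m_1,\dots,m_K$, set
\begin{equation}\label{G1}
G^{(1)}(z)\coloneqq\frac1{w(z)}\Bigl(P(z)-\frac1{4\pi\ii}\sum_{k=1}^K\oint_{\Gamma_k}\frac{w(s)p'(s)\cot p(s)}{z-s}\,\dd s\Bigr).
\end{equation}
Here $\oint_{\Gamma_k}$ is taken along a counterclockwise loop so close to $\Gamma_k$ that it encloses no other singularity, and $P$ is the unique polynomial of degree less than $K$ for which $\frac1{2\pi\ii}\oint_{\Gamma_k}G^{(1)}\dd z=m_k$ for all $k$.

\begin{theorem}[existence and asymptotics]\label{thm-main}
Let $\mu$ be a $K$-cut solution with $\rho_*<1$, and let $M_k=M_k(L)$ be integers with $M_k/L\to\alpha_k$.
\begin{enumerate}[\rm(a)]
\item For every large $L$ there is a Bethe state whose roots split into $K$ groups of sizes $M_1,\dots,M_K$, such that the $k$th group converges to $\Gamma_k$ in the Hausdorff distance and its counting measure, divided by $L$, converges to $\mu_k$.
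\item Two sequences with these properties coincide for large $L$.
\item If the numbers $m_k\coloneqq M_k-\alpha_kL$ are bounded, then
\[
G^L=G+\frac{G^{(1)}}L+O(L^{-2})
\]
locally uniformly in $\hat\C\setminus\Gamma$, and the energy satisfies
\begin{equation}\label{energy}
E=\frac1L\int\frac{\dd\mu(z)}{z^2}-\frac1{L^2}\frac{\dd G^{(1)}}{\dd z}(0)+O(L^{-3}).
\end{equation}
\end{enumerate}
\end{theorem}

On $\Gamma$ we have $G^{(1)}_++G^{(1)}_-=-p'\cot p$, which is the anomaly of \cite{BTZ05,HLPS05}.

\subsection{Stability}

We describe a spectral curve by its discriminant $\Delta=2\cos p$, which does not depend on the position of the cuts. Call $\Delta$ \emph{admissible} if $\Delta(z)=f(1/z)$, where $f$ is entire of exponential type at most $\frac12$, $f(0)=2$, and $f(\R)\subset[-2,2]$.

The discriminant of a $K$-cut solution is admissible. Indeed, it has no jump across $\Gamma$, the function $p$ is real on $\R$ and vanishes at $\infty$, and $p+\frac1{2z}$ is regular at $0$. For the same reasons, finite-gap curves with condensates are admissible, provided that cuts and condensates are symmetric about $\R$ and meet it in finitely many points.

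\begin{theorem}[realization of spectral curves]\label{thm-curves}
\leavevmode
\begin{enumerate}[\rm(a)]
\item A function $\Delta$ is the locally uniform limit in $\hat\C\setminus\{0\}$ of $\Delta^L$, for some sequence of Bethe states, if and only if it is admissible. The sequence can be chosen to contain every length $L$.
\item For any such sequence, every accumulation point $\tilde\mu$ of $\mu^L$ satisfies
\begin{equation}\label{cos-eq}
2\cos\Bigl(G_{\tilde\mu}(z)-\frac1{2z}\Bigr)=\Delta(z)\quad\text{for a.e. }z\in\C,
\end{equation}
and $\supp\tilde\mu$ has locally finite length in $\{z\neq0:\Delta(z)^2\neq4\}$.
\end{enumerate}
\end{theorem}

It remains to decide whether the roots follow the given cuts. We call a $K$-cut solution $\mu$ with discriminant $\Delta$ \emph{stable} if $\mu^L\to\mu$ for every sequence of Bethe states with $\Delta^L\to\Delta$. Such sequences exist by Theorem~\ref{thm-curves}. We call $\mu$ \emph{nondegenerate} if the zeros of $\Delta^2-4$ are at most double and none of them is an interior point of a cut.

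\begin{theorem}[stability criterion]\label{thm-stable}
Let $\mu$ be a $K$-cut solution.
\begin{enumerate}[\rm(a)]
\item If $\rho_*\leq1$, then $\mu$ is stable.
\item If $p(b)\in\pi\Z$ and $p'(b)<0$ at some real point $b\notin\Gamma\cup\{0\}$, then no sequence of Bethe states satisfies $\mu^L\to\mu$.
\item If $\mu$ is nondegenerate and $\rho(x_k)>1$ for some $k$, then $\mu$ is not stable.
\end{enumerate}
\end{theorem}

Thus a nondegenerate solution whose cuts are vertical only on the real axis is stable if and only if $\rho(x_k)\leq1$ for all $k$. Up to the case of equality, this is the criterion proposed in \cite{BTZ05,BBG08}. For the string studied by Sutherland we obtain a complete answer.

\begin{corollary}\label{cor-one}
A one-cut solution with mode number $\pm1$ is a limit of root distributions of Bethe states if and only if $\rho(x_1)\leq1$.
\end{corollary}

One-cut solutions exist for all $\alpha<\frac12$ \cite{KMMZ04,KM01}. Numerically, the threshold in Corollary~\ref{cor-one} is $\alpha\approx0.209$ \cite{BBG08}.

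\begin{remark*}
Two cases are not settled here. Theorem~\ref{thm-stable} gives no general verdict if $\rho>1$ at a nonreal vertical point while all $\rho(x_k)\leq1$; we do not know whether this can happen. Curves that require condensates are covered by Theorem~\ref{thm-curves}, but we do not determine the position of their roots.
\end{remark*}

%=========================================================%
\section{The $g$-function and its rigidity}\label{sec:g}

\subsection{Structure near a cut}

Assume that $\mu$ satisfies condition (i). Near $\Gamma_k$ define
\begin{equation}\label{qv}
q_k(\varphi_k(s))\coloneqq-\frac{2\alpha_k\sqrt{s^2-1}}{\varphi_k'(s)},\qquad v_k\coloneqq G_k-q_k,
\end{equation}
where $\sqrt{s^2-1}\sim s$ at infinity. We have $G_\omega(s)=2s-2\sqrt{s^2-1}$, and the kernel $\frac{\varphi_k'(s)}{\varphi_k(s)-\varphi_k(t)}-\frac1{s-t}$ is holomorphic. Hence $v_k$ is holomorphic near $\Gamma_k$. So is $q_k^2$, whose only zeros are simple zeros at the endpoints. On the cut, $q_{k+}=-q_{k-}$ and $|q_{k\pm}|=\pi\rho$. At an interior point, $q_{k\pm}$ is real exactly when the tangent is vertical. Equation \eqref{kmmz} is equivalent to
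\begin{equation}\label{kmmz-v}
v_k=\pi n_k+\frac1{2z}-\sum_{l\neq k}G_l,\qquad\text{that is,}\qquad p=\pi n_k+q_k.
\end{equation}

We will deform the cosine to a square. For $0\leq\eta\leq1$ put
\[
c_\eta(b)\coloneqq\frac{2-2\cos\eta b}{\eta^2},\qquad c_0(b)\coloneqq b^2.
\]
Since $c_\eta$ is even, $c_\eta(q_k)$ is holomorphic near $\Gamma_k$. We record the identities
\begin{equation}\label{c-id}
\begin{gathered}
(c_\eta')^2=c_\eta(4-\eta^2c_\eta),\qquad c_\eta''=2-\eta^2c_\eta,\\
c_\eta(b+d)-c_\eta(b)=\tfrac12c_\eta'(b)c_\eta'(d)+\tfrac12c_\eta''(b)c_\eta(d).
\end{gathered}
\end{equation}

\subsection{Rigidity}

The density condition enters through the next lemma. Nothing is assumed about the regularity of $\tilde\mu$. Related local problems for subharmonic functions with finitely many prescribed gradients are studied in \cite{BB09}.

\begin{lemma}[rigidity]\label{lem-rigid}
Let $\mu$ satisfy condition {\rm(i)}, and let $\eta\in[0,1]$ with $\eta\rho_*\leq1$. Let $\tilde\mu$ be a positive measure with compact support whose Cauchy transform $\tilde G$ equals $G$ near $\infty$. If
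\[
c_\eta(q_k+\tilde G-G)=c_\eta(q_k)\quad\text{a.e. near }\Gamma_k,\qquad k=1,\dots,K,
\]
then $\tilde\mu=\mu$.
\end{lemma}

\begin{proof}
Let $U=\int\log|z-s|\,\dd\mu(s)$ and define $\tilde U$ in the same way. Since $G$ is bounded, $U$ is Lipschitz. The function $u=\tilde U-U$ is upper semicontinuous, vanishes near $\infty$, and is subharmonic in the connected set $\C\setminus\Gamma$. Let $m$ be its maximum. If $m$ is attained off $\Gamma$, then $u=0$ off $\Gamma$, and we are done. Otherwise $u<m$ off $\Gamma$ and $u(z_0)=m$ at some $z_0\in\Gamma_k$. The maximum principle, applied in a thin ellipse slit along $[-1,1]$, gives $c>0$ such that
\begin{equation}\label{barrier}
m-u(\varphi_k(s))\geq c\log\bigl|s+\sqrt{s^2-1}\bigr|\quad\text{near }[-1,1].
\end{equation}

Suppose that $z_0$ is an endpoint. By \eqref{barrier}, the mean of $m-u$ over the circle $|z-z_0|=r$ is at least $c'\sqrt r$. But this mean is at most $Cr$, since $\tilde U$ is subharmonic and $U$ is Lipschitz. So $z_0$ is an interior point.

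Put $q_0=q_{k+}(z_0)\neq0$, $\xi(y)=\Re(q_0y)$, and $v=G-q_k$, which is holomorphic near $z_0$. The line $\xi=0$ is the tangent direction at $z_0$, and as $r\to0$
\[
\frac{U(z_0+ry)-U(z_0)}r-\Re(v(z_0)y)\longrightarrow|\xi(y)|.
\]
The sign on the right is fixed by subharmonicity. Apply the same rescaling to $\tilde U$. By \eqref{barrier} and (F2), a subsequence converges to a subharmonic function $W$ such that, for some $c_1\in(0,1)$,
\[
W(0)=0,\qquad W\leq(1-c_1)|\xi|,\qquad c_\eta(2\partial W)=c_\eta(q_0)\ \text{ a.e.}
\]
By (F2) and (F3), the functions $W(ty)/t$ converge as $t\to\infty$, together with their gradients, to a subharmonic function equal to $\theta_\pm|\xi|$ on $\{\pm\xi>0\}$. Here $\theta_\pm\leq1-c_1$, and $\theta_++\theta_-\geq0$ by subharmonicity. Therefore
\[
|\theta_+|<1,\qquad c_\eta(\theta_+q_0)=c_\eta(q_0).
\]
This is impossible for $\eta=0$. For $\eta>0$ it says that one of the numbers $\eta(1\pm\theta_+)q_0$ is a nonzero multiple of $2\pi$. Then $q_0$ is real and $\eta|q_0|>\pi$. In other words, the tangent at $z_0$ is vertical and $\eta\rho(z_0)>1$, contrary to the hypothesis.
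\end{proof}

%=========================================================%
\section{Local analysis of Baxter's equation}\label{sec:local}

\subsection{The limiting equation and stray roots}

For a polynomial $Q$, a holomorphic function $v$, and $0\leq\eta\leq1$, set
\begin{equation}\label{R-def}
R_\eta[Q,v]\coloneqq\frac1{\eta^2}\Bigl(2-\eul^{\ii\eta v}\,\frac{Q(z-\ii\eta/L)}{Q(z)}-\eul^{-\ii\eta v}\,\frac{Q(z+\ii\eta/L)}{Q(z)}\Bigr).
\end{equation}
This is an entire function of $\eta$, with
\begin{equation}\label{R-zero}
R_0[Q,v]=\frac{Q''}{L^2Q}-\frac{2vQ'}{LQ}+v^2.
\end{equation}
In the next lemma, $\mu^L$ is $1/L$ times the counting measure of the zeros $z_j$ of $Q^L$, and $G^L$ is its Cauchy transform.

\begin{lemma}\label{lem-local}
Let $Q^L$ be polynomials of degree $O(L)$ with $\mu^L\to\mu$, and let $\eta_L\to\eta$ in $[0,1]$. Suppose that $v^L$ and $R^L\coloneqq R_{\eta_L}[Q^L,v^L]$ are holomorphic in a disk $D$ and converge there uniformly to $v$ and $R$.
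\begin{enumerate}[\rm(a)]
\item We have $c_\eta(G_\mu-v)=R$ a.e. in $D$.
\item Let $z_*\in D\setminus\supp\mu$ be a point where $R(4-\eta^2R)\neq0$. Then some neighborhood of $z_*$ contains no zero of $Q^L$ for large $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $S(z)=\sum_jL^{-2}|z-z_j|^{-2}$ and $b^L=G^L-v^L$, and write $c=c_{\eta_L}$. Where $S\leq\frac14$, expanding the logarithm of each factor gives
\[
\frac{Q^L(z\pm\ii\eta_L/L)}{Q^L(z)}=\eul^{\pm\ii\eta_LG^L(z)}\bigl(1+O(\eta_L^2S(z))\bigr).
\]
Since $|\eul^{\ii\eta_Lb}|+|\eul^{-\ii\eta_Lb}|\leq4+|c(b)|$, it follows that
\begin{equation}\label{basic}
|R^L-c(b^L)|\leq CS\,\bigl(1+|c(b^L)|\bigr)\quad\text{where }S\leq\tfrac14.
\end{equation}
By continuity this also holds if $\eta_L=0$. Moreover,
\begin{equation}\label{S-bound}
\min(1,S)\leq\sum_j\min\bigl(1,L^{-2}|z-z_j|^{-2}\bigr),
\end{equation}
and the integral of the right-hand side over $D$ is $O(L^{-1}\log L)$. Thus $S\to0$ in measure, and (a) follows from (F1).

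To prove (b), suppose that zeros $z_L$ of $Q^L$ tend to $z_*$ along a subsequence. Fix $r_0$ such that $\bar B(z_*,2r_0)$ does not meet $\supp\mu$. Define $\epsilon=\epsilon_L\to0$ by $\epsilon^3=\mu^L(\bar B(z_L,r_0))$. Let $r=r_L$ be the largest radius in $(0,r_0]$ with
\[
\mu^L(\bar B(z_L,r))\geq\epsilon r.
\]
Then $r\leq\epsilon^2<r_0$, and equality holds in the last display by maximality. The disk contains $z_L$, so $\kappa\coloneqq1/(Lr)\leq\epsilon$.

Let $\nu_L$ be the image of $\mu^L/(\epsilon r)$ under $z\mapsto y=(z-z_L)/r$. Its total mass is $O(1/(\epsilon r))$, and
\[
\nu_L(\bar B(0,1))=1,\qquad\nu_L(\bar B(0,t))\leq t\quad\text{for }1\leq t\leq r_0/r.
\]
Hence $\int_{|y|>t}|y|^{-2}\dd\nu_L\leq2/t+O(\epsilon)$ for $t\geq1$. Along a subsequence, $\nu_L\to\nu\neq0$, and the functions
\[
\gamma_L(y)\coloneqq\int\Bigl(\frac1{y-y'}+\frac{\overline{y'}}{1+|y'|^2}\Bigr)\dd\nu_L(y')=\frac{G^L(z_L+ry)}\epsilon+\text{const}_L
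\]
converge in $L^1_\loc$ to a function $\gamma$ with $\bar\partial\gamma=\pi\nu$. Next, \eqref{S-bound} reads
\[
\frac{\min(1,S(z_L+ry))}\epsilon\leq\frac1\kappa\int\min\Bigl(1,\frac{\kappa^2}{|y-y'|^2}\Bigr)\dd\nu_L(y').
\]
The integral of the right-hand side over a bounded set is $O(\kappa\log(1/\kappa))\to0$. After passing to a further subsequence, $\gamma_L(y)\to\gamma(y)$ and $S(z_L+ry)=o(\epsilon)$ for a.e.\ $y$.

Take two such points $y_1,y_2$ and put $b_i=b^L(z_L+ry_i)$. The values of $R^L$ and $v^L$ at the two points differ by $O(r)=o(\epsilon)$. By \eqref{basic},
\[
c(b_1)\to R(z_*),\qquad c(b_2)-c(b_1)=o(\epsilon),\qquad b_2-b_1=\epsilon\bigl(\gamma(y_2)-\gamma(y_1)\bigr)+o(\epsilon).
\]
The first two identities in \eqref{c-id} show that $|c'(b_1)|$ has a nonzero limit and that $c''(b_1)$ is bounded. The third then forces $\gamma(y_1)=\gamma(y_2)$. So $\gamma$ is constant, which contradicts $\nu\neq0$.
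\end{proof}

\subsection{Consequences for Bethe states}

The operator $u+\frac\ii2\bs\sigma_0\cdot\bs\sigma_j$ is normal, with eigenvalues $u+\frac\ii2$ and $u-\frac{3\ii}2$. Every Bethe state therefore satisfies
\begin{equation}\label{unitary}
|T(u)|\leq2\max\bigl(|u+\tfrac\ii2|,|u-\tfrac{3\ii}2|\bigr)^L.
\end{equation}
In particular the functions $\Delta^L$, which are real on $\R$, form a normal family in $\hat\C\setminus\{0\}$. With
\[
Q(z)=\prod_j(z-z_j),\qquad V^L(z)\coloneqq\frac L{2\ii}\log\frac{z+\frac\ii{2L}}{z-\frac\ii{2L}}=\frac1{2z}+O(L^{-2}),
\]
Baxter's equation becomes
\[
R_1[Q,V^L]=2-\Bigl(1+\frac1{4L^2z^2}\Bigr)^{-L/2}\Delta^L.
\]
Lemma~\ref{lem-local} now gives the following statement.

\begin{lemma}\label{lem-states}
If a sequence of Bethe states satisfies $\Delta^L\to\Delta$ and $\mu^L\to\tilde\mu$, then \eqref{cos-eq} holds. Every finite accumulation point of the roots belongs to $\supp\tilde\mu\cup\{0\}\cup\{\Delta^2=4\}$.
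\end{lemma}

Away from the roots, Baxter's equation can be expanded in $1/L$, as in \cite{GK06}. On a compact subset of $\C\setminus\{0\}$ that stays at a positive distance from the roots,
\[
\Bigl(1\pm\frac\ii{2Lz}\Bigr)^L\frac{Q(z\mp\ii/L)}{Q(z)}=\exp\Bigl(\mp\ii p^L+\frac3{8Lz^2}-\frac{(p^L)'}{2L}+O(L^{-2})\Bigr).
\]
On such a set, therefore,
\begin{equation}\label{expansion}
\Lambda^L\coloneqq\eul^{-3/(8Lz^2)}\Delta^L=2\Bigl(1-\frac{(p^L)'}{2L}\Bigr)\cos p^L+O(L^{-2}).
\end{equation}
The function $\Lambda^L$ itself is holomorphic in all of $\C\setminus\{0\}$.

%=========================================================%
\section{Deformation of the Bethe equations}\label{sec:deform}

In this section and the next, $\mu$ and $M_k$ are as in Theorem~\ref{thm-main}, $M=\sum_kM_k$, and $L$ is large.

\subsection{The family of problems}

Choose open ellipses $\mathcal E\Subset\mathcal E'$ with foci $\pm1$, so thin that each $\varphi_k$ is injective near $\overline{\mathcal E'}$, the sets $\varphi_k(\overline{\mathcal E'})$ are disjoint and omit $0$, and $q_k^2$ takes no value in $[\pi^2,\infty)$ on $\varphi_k(\overline{\mathcal E'})$. The last requirement can be met because $\rho_*<1$.

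The deformation depends on a parameter $\lambda\in[-1,1]$ and has two stages.
\begin{itemize}
\item For $\lambda\geq0$ we put $\eta=\lambda$ and keep the maps $\varphi_k$. As $\eta$ decreases, the shift in Baxter's equation and the interaction between different cuts are switched off.
\item For $\lambda\leq0$ we put $\eta=0$ and $\tau=1+\lambda$, and we replace $\varphi_k(s)$ by
\[
\varphi_k(0)+\frac{\varphi_k(\tau s)-\varphi_k(0)}\tau.
\]
This straightens the cuts. They no longer interact, so they are allowed to overlap.
\end{itemize}
The symbols $\varphi_k$, $\mu_k$, $\Gamma_k$, $G_k$, $q_k$, $v_k$ now refer to the deformed maps, and we set
\[
D_k=\varphi_k(\mathcal E),\qquad D_k'=\varphi_k(\mathcal E'),\qquad C_k=\partial D_k'.
\]
All these objects depend continuously on $\lambda$. For every $\lambda$,
\begin{equation}\label{nonzero}
c_\eta'(q_k)/q_k\ \text{ is holomorphic and has no zeros on }\overline{D_k'}.
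\end{equation}

The unknown is a tuple $\bs Q=(Q_1,\dots,Q_K)$ of monic polynomials, where $Q_k$ has degree $M_k$ and has its zeros in $D_k'$. We identify $\bs Q$ with its vector of coefficients in $\C^M$. Let $\mu_k^L$ be $1/L$ times the counting measure of the zeros of $Q_k$, and let $G_k^L$ be its Cauchy transform. On $\overline{D_k'}$ define, with principal branches,
\begin{equation}\label{vL}
v_k^L\coloneqq(1-\eta)v_k+\eta\Bigl(\pi n_k+V^L+\frac1{2\ii}\sum_{l\neq k}\ \sum_{Q_l(z_j)=0}\log\frac{z-z_j-\ii/L}{z-z_j+\ii/L}\Bigr).
\end{equation}
The second term is absent for $\lambda\leq0$. We say that $\bs Q$ \emph{solves problem $\lambda$} if each function
\[
R_k^L\coloneqq R_\eta[Q_k,v_k^L]
\]
is holomorphic in $D_k'$. Since $Q_kR_k^L$ is holomorphic, this amounts to $F_\lambda(\bs Q)=0$, where
\[
F_\lambda(\bs Q)\coloneqq\Bigl(\oint_{C_k}z^jR_k^L\,\dd z\Bigr)_{1\leq k\leq K,\ 0\leq j<M_k}\in\C^M.
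\]
The map $F_\lambda(\bs Q)$ is holomorphic in $\bs Q$ and jointly continuous in $(\lambda,\bs Q)$.

For $\lambda=1$ we have
\[
\eul^{2\ii v_k^L}=\Bigl(\frac{z+\frac\ii{2L}}{z-\frac\ii{2L}}\Bigr)^L\prod_{l\neq k}\frac{Q_l(z-\ii/L)}{Q_l(z+\ii/L)}.
\]
So $\bs Q$ solves problem $1$ exactly when $\mathsf Q(u)=L^M\prod_kQ_k(u/L)$ satisfies \eqref{baxter} for some polynomial $T$.

\subsection{The linearized problem}

Let $\bs f=(f_1,\dots,f_K)$, where $f_k$ is holomorphic in $\hat\C\setminus\overline{D_k}$ and vanishes at $\infty$. Put
\[
\|\bs f\|=\sum_k\|f_k\|_{L^2(C_k)},\qquad m(\bs f)=\sum_k\Bigl|\oint_{C_k}f_k\,\dd z\Bigr|,\qquad A_k\bs f=f_k+\eta\sum_{l\neq k}f_l.
\]
For functions on $C_k$, the symbol $\equiv$ means equality up to a function holomorphic near $\overline{D_k'}$.

\begin{lemma}\label{lem-linear}
There are $C,\delta>0$, independent of $\lambda$, such that
\[
\|\bs f\|\leq C\bigl(\|\bs e\|+m(\bs f)\bigr)
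\]
whenever $e_k\in L^2(C_k)$ and one of the following holds for all $k$:
\begin{enumerate}[\rm(a)]
\item $c_\eta'(q_k)A_k\bs f\equiv e_k$ on $C_k$;
\item $c_\eta(q_k+A_k\bs f)\equiv e_k$ and $|f_k|\leq\delta$ on $C_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (b) follows from case (a). Indeed, $c_\eta(q_k)\equiv0$, and the quadratic remainder has norm at most $C\delta\|\bs f\|$, which is absorbed if $\delta$ is small.

In case (a), property \eqref{nonzero} allows us to write the hypothesis as $q_kA_k\bs f=h_k+e_k$ with $h_k$ holomorphic. If the estimate fails, there is a sequence with $\|\bs f\|=1$ and $\|\bs e\|+m(\bs f)\to0$. We may assume that $\lambda$ converges, and we identify the contours by means of $\varphi_k$. The $h_k$ are bounded in $L^2(C_k)$, so we may assume that they converge locally uniformly in $D_k'$.

Let $\mathcal C_kF(z)=\frac1{2\pi\ii}\oint_{C_k}\frac{F(s)\,\dd s}{z-s}$ for $z$ outside $C_k$. This projection is bounded on $L^2(C_k)$, uniformly in $\lambda$, and
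\[
f_k=\mathcal C_k(h_k/q_k)+\mathcal C_k(e_k/q_k).
\]
In the first term the contour can be moved inward, so this term converges uniformly on $C_k$. Hence $\bs f$ converges in norm, and then $h_k$ converges in $L^2(C_k)$. The limits, which we denote by the same letters, satisfy $\|\bs f\|=1$, $m(\bs f)=0$, and $f_k=\mathcal C_k(h_k/q_k)$. Moreover $A_k\bs f=h_k/q_k$ in $D_k'\setminus\Gamma_k$, because the two sides have the same boundary values on $C_k$.

Collapsing the contour onto $\Gamma_k$, we find
\[
f_k(z)=\int_{-1}^1\frac{\dd\nu_k(t)}{z-\varphi_k(t)},
\]
where $\nu_k$ is a complex measure of total mass zero whose density is an analytic function divided by $\sqrt{1-t^2}$. Since $q_k$ changes sign across the cut,
\begin{equation}\label{pv-zero}
(A_k\bs f)_++(A_k\bs f)_-=0\quad\text{on }\Gamma_k.
\end{equation}
Using continuous logarithms on $[-1,1]^2$, define the symmetric kernel
\begin{align*}
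\mathcal K_{kk}(s,t)&=\log|s-t|+\log\frac{\varphi_k(s)-\varphi_k(t)}{s-t},\\
\mathcal K_{kl}(s,t)&=\mathcal K_{lk}(t,s)=\eta\log(\varphi_k(s)-\varphi_l(t)),\qquad k<l,
\end{align*}
where the off-diagonal entries are zero if $\eta=0$. By \eqref{pv-zero}, the function $\sum_l\int\mathcal K_{kl}(s,t)\,\dd\nu_l(t)$ has zero derivative on $(-1,1)$. Integrating it against $\bar\nu_k$ and summing over $k$ gives
\[
\sum_{k,l}\iint\mathcal K_{kl}(s,t)\,\dd\bar\nu_k(s)\,\dd\nu_l(t)=0.
\]
The kernels $\Re\mathcal K$ and $\Im\mathcal K$ are real and symmetric, so both define real forms, and both forms vanish. Transport $\nu_k$ to $\Gamma_k$ and let $I(\nu)=-\iint\log|z-z'|\,\dd\bar\nu(z)\,\dd\nu(z')$. The vanishing of the first form reads
\[
\eta\,I\Bigl(\sum_k\nu_k\Bigr)+(1-\eta)\sum_kI(\nu_k)=0.
\]
The energy $I$ is positive definite on compactly supported measures of mass zero and finite energy \cite[Lemma I.1.8]{ST97}, and the arcs are disjoint when $\eta>0$. Hence all $\nu_k$ vanish, contradicting $\|\bs f\|=1$.
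\end{proof}

With $\delta$ as in Lemma~\ref{lem-linear}, define the bounded open set
\[
\mathcal U_\lambda\coloneqq\Bigl\{\bs Q:\text{ for all $k$, the zeros of $Q_k$ lie in $D_k$ and }\max_{C_k}|G_k^L-G_k|<\delta\Bigr\}.
\]

\subsection{Solution of the model problem}

\begin{lemma}\label{lem-model}
For large $L$, the map $F_{-1}$ has exactly one zero in $\mathcal U_{-1}$, and this zero is nondegenerate.
\end{lemma}

\begin{proof}
For $\lambda=-1$ we have $\varphi_k(s)=x_k+\beta_ks$ with $\beta_k\neq0$, and $v_k=2\alpha_ks/\beta_k$. By \eqref{R-zero}, the remainder of $Q_kR_k^L$ upon division by $Q_k$ is
\begin{equation}\label{hermite}
(\beta_kL)^{-2}\bigl(\partial_s^2-4\alpha_kLs\,\partial_s+4\alpha_kLM_k\bigr)Q_k.
\end{equation}
This is an affine function of the nonleading coefficients of $Q_k$. Its linear part is triangular, with diagonal entries proportional to $M_k-j$ for $0\leq j<M_k$. The vector $F_{-1}$ is obtained from these remainders by an invertible matrix depending holomorphically on $\bs Q$. So $F_{-1}$ has at most one zero, and any zero is nondegenerate.

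Expression \eqref{hermite} vanishes when $Q_k$ is proportional to the Hermite polynomial $H_{M_k}(\sqrt{2\alpha_kL}\,s)$. Its zeros are real, they satisfy $s^2<(2M_k+1)/(2\alpha_kL)\to1$, and their normalized counting measure tends to $\omega$; see \cite{Sz75,ST97}. This tuple therefore belongs to $\mathcal U_{-1}$ for large $L$.
\end{proof}

%=========================================================%
\section{Construction of the Bethe states}\label{sec:construct}

\subsection{Confinement of the roots}

\begin{proposition}\label{prop-confine}
Let $L\to\infty$ and $\lambda_L\to\lambda$. Suppose that $\bs Q^L$ solves problem $\lambda_L$ and satisfies the closed versions of the conditions defining $\mathcal U_{\lambda_L}$, with $\overline{D_k}$ in place of $D_k$ and $\leq\delta$ in place of $<\delta$. Then $\mu_k^L\to\mu_k$, and the zeros of $Q_k^L$ converge to $\Gamma_k$ in the Hausdorff distance. Here $\mu_k$ and $\Gamma_k$ belong to the parameter $\lambda$.
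\end{proposition}

\begin{proof}
It suffices to consider a subsequence along which $\mu_k^L\to\tilde\mu_k$. The measure $\tilde\mu_k$ has mass $\alpha_k$ and is supported in $\overline{D_k}$. Put $f_k=G_{\tilde\mu_k}-G_k$. Then $m(\bs f)=0$ and $|f_k|\leq\delta$ on $C_k$. By \eqref{vL} and \eqref{kmmz-v},
\[
v_k^L\to v_k-\eta\sum_{l\neq k}f_l\quad\text{uniformly near }\overline{D_k'}.
\]
There are no zeros near $C_k$, so \eqref{basic} gives $R_k^L\to c_\eta(q_k+A_k\bs f)$ uniformly near $C_k$. By the maximum principle, $R_k^L$ converges uniformly near $\overline{D_k'}$ to a holomorphic function $R_k$. Lemma~\ref{lem-linear}(b), with $\bs e=0$, shows that $f_k=0$ outside $\overline{D_k}$ for every $k$. Consequently $v_k^L\to v_k$ and $R_k=c_\eta(q_k)$.

Lemma~\ref{lem-local}(a) now gives $c_\eta(G_{\tilde\mu_k}-v_k)=c_\eta(q_k)$ a.e.\ in $D_k'$. We apply Lemma~\ref{lem-rigid} to the single arc $\Gamma_k$. Its density hypothesis holds because either $\eta=0$ or $\rho_*<1$. We obtain $\tilde\mu_k=\mu_k$.

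Finally, $R_k(4-\eta^2R_k)=c_\eta'(q_k)^2$ has no zeros in $D_k'\setminus\Gamma_k$, by \eqref{nonzero}. By Lemma~\ref{lem-local}(b), the zeros of $Q_k^L$ accumulate only on $\Gamma_k$. They approach every point of $\Gamma_k$, because $\supp\mu_k=\Gamma_k$.
\end{proof}

\subsection{The exact solution}

We prove parts (a) and (b) of Theorem~\ref{thm-main}. For fixed $L$, the set $\{(\lambda,\bs Q):\bs Q\in\mathcal U_\lambda\}$ is bounded and relatively open in $[-1,1]\times\C^M$. If $L$ is large, $F$ has no zero on its relative boundary. Otherwise we could apply Proposition~\ref{prop-confine} to a sequence of boundary zeros and conclude that they eventually lie in the open set.

The Brouwer degree $\deg(F_\lambda,\mathcal U_\lambda,0)$ is therefore independent of $\lambda$. A holomorphic map without zeros on the boundary of a bounded open set has finitely many zeros inside, and its degree counts them with positive multiplicities \cite{Ll78}. By Lemma~\ref{lem-model} the degree equals one. So problem $1$ has exactly one solution in $\mathcal U_1$, and its roots behave as claimed, by Proposition~\ref{prop-confine}. Any sequence with the properties in (a) eventually lies in $\mathcal U_1$, which gives (b).

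It remains to check that this solution $\mathsf Q$ of \eqref{baxter} belongs to a Bethe state. We have $M\leq L/2$, so we need a second polynomial solution of degree $L+1-M$. We follow Pronko and Stroganov \cite{PS99}.

First, $\mathsf Q(u)$ and $\mathsf Q(u+\ii)$ are coprime. If not, take a common zero $u_0$ with least imaginary part. Since $u_0\neq-\frac\ii2$, equation \eqref{baxter} gives $\mathsf Q(u_0-\ii)=0$, and $u_0-\ii$ is a lower common zero. We may thus write
\[
\Phi(u)\coloneqq\frac{u^L}{\mathsf Q(u+\frac\ii2)\mathsf Q(u-\frac\ii2)}=Y(u+\tfrac\ii2)-Y(u-\tfrac\ii2)+\frac{Y_1(u+\frac\ii2)}{\mathsf Q(u+\frac\ii2)}-\frac{Y_2(u-\frac\ii2)}{\mathsf Q(u-\frac\ii2)},
\]
where $Y$, $Y_1$, $Y_2$ are polynomials with $\deg Y=L-2M+1$ and $\deg Y_1,\deg Y_2<M$. By \eqref{baxter},
\[
\Phi(u+\tfrac\ii2)+\Phi(u-\tfrac\ii2)=\frac{T(u)}{\mathsf Q(u+\ii)\mathsf Q(u-\ii)}.
\]
The right-hand side is regular at the zeros of $\mathsf Q$, whence $Y_1=Y_2$. The polynomial $\mathsf P=Y\mathsf Q+Y_1$ has degree $L+1-M$ and satisfies
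\[
\mathsf P(u+\tfrac\ii2)\mathsf Q(u-\tfrac\ii2)-\mathsf P(u-\tfrac\ii2)\mathsf Q(u+\tfrac\ii2)=u^L.
\]
This identity, taken at $u\pm\frac\ii2$, shows that $\mathsf P$ solves \eqref{baxter}.

\subsection{Asymptotics of the energy}

We prove part (c), with $\lambda=1$. If $\deg P<K$ and $P/w$ has vanishing periods around the cuts, then $P=0$; this follows from Lemma~\ref{lem-linear}(a), since $\sin q_k/w$ is holomorphic near $\overline{D_k'}$. So the polynomial in \eqref{G1} exists and is unique. By \eqref{G1} and Cauchy's formula, $w\,(G^{(1)}+\frac12p'\cot p)$ extends holomorphically across each cut. Hence
\begin{equation}\label{G1-eq}
2G^{(1)}\sin q_k+q_k'\cos q_k\equiv0\quad\text{on }C_k.
\end{equation}

Put $f_k=G_k^L-G_k$ and $f=\sum_kf_k=G^L-G$, so that $A_k\bs f=f$ and $m(\bs f)=O(L^{-1})$. Since $\Lambda^L\equiv0$ and $p^L=\pi n_k+q_k+f$, the expansion \eqref{expansion} gives
\begin{equation}\label{f-eq}
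\Bigl(1-\frac{q_k'+f'}{2L}\Bigr)\cos(q_k+f)\equiv O(L^{-2})\quad\text{on }C_k.
\end{equation}
In particular $c_1(q_k+f)\equiv O(L^{-1})$, and Lemma~\ref{lem-linear}(b) yields $\|\bs f\|=O(L^{-1})$. This argument applies to arbitrarily thin ellipses. Thus $f$ and $f'$ are $O(L^{-1})$ locally uniformly off $\Gamma$. Expanding \eqref{f-eq} and using \eqref{G1-eq}, we obtain
\[
c_1'(q_k)\bigl(f-G^{(1)}/L\bigr)\equiv O(L^{-2})\quad\text{on }C_k.
\]
The function $f-G^{(1)}/L$ is the sum of its projections $\mathcal C_k$, and its periods vanish. By Lemma~\ref{lem-linear}(a) it is $O(L^{-2})$ locally uniformly off $\Gamma$. Finally, the roots stay away from $0$, so
\[
E=\frac1L\int\frac{\dd\mu^L(z)}{z^2+\frac1{4L^2}}=-\frac{(G^L)'(0)}L+O(L^{-3}).
\]
This gives \eqref{energy}, and Theorem~\ref{thm-main} is proved.\qed

%=========================================================%
\section{Realization of spectral curves}\label{sec:curves}

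We prove Theorem~\ref{thm-curves}. Write $\zeta=1/z$. If $\Delta^L(z)\to f(\zeta)$, then $f$ is entire and real on $\R$, and $f(0)=2$. By \eqref{unitary}, $|f(\zeta)|\leq2\eul^{|\Im\zeta|/2}$ for $\Im\zeta\leq0$, and hence for all $\zeta$ by symmetry. So the limit is admissible. For the converse, fix an admissible $\Delta(z)=f(\zeta)$.

\subsection{Approximation by classical monodromies}

For even $N\geq2$, consider Levitan's periodization
\[
f_N(\zeta)=\sum_{j\in\Z}h(\zeta+2\pi Nj),\qquad h(\zeta)=f\bigl((1-\tfrac2N)\zeta\bigr)\Bigl(\frac{\sin(\zeta/2N)}{\zeta/2N}\Bigr)^2.
\]
The function $h$ has type at most $\frac12$ and is integrable on $\R$. By Poisson summation, $f_N$ is an even Laurent polynomial of degree at most $N$ in $t=\eul^{\ii\zeta/2N}$. The translates of the squared factor sum to one. Therefore $f_N(\R)\subset[-2,2]$, $f_N(0)=2$, and $f_N\to f$ pointwise on $\R$.

\begin{lemma}\label{lem-factor}
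There are unit vectors $\bs e_1,\dots,\bs e_N\in\R^3$ such that
\[
f_N(\zeta)=\tr\prod_{j=1}^N\exp\Bigl(\frac{\ii\zeta}{2N}\,\bs e_j\cdot\bs\sigma\Bigr).
\]
\end{lemma}

This factorization is known from quantum signal processing \cite{Ha19}. We recall the proof.

\begin{proof}
Let $a=f_N/2$. By the Fej\'er--Riesz theorem, $1-a^2=|b|^2$ on $|t|=1$, where $b$ is an even Laurent polynomial of degree at most $N$. The loop
\[
X(t)=\begin{pmatrix}a&b\\-\bar b&a\end{pmatrix}=X_Nt^N+X_{N-2}t^{N-2}+\dots+X_{-N}t^{-N}
\]
takes values in $SU(2)$, and $X(1)=I$. For any such loop with $N\geq1$ we have $X_NX_{-N}^*=0$ and $\det X_{\pm N}=0$. So there is an orthogonal projection $\Pi$ of rank one with $X_N(I-\Pi)=0$ and $X_{-N}\Pi=0$. Multiplying $X$ on the right by $t^{-1}\Pi+t(I-\Pi)$ lowers its degree by one. By induction, $X$ is a product of $N$ factors $t\Pi+t^{-1}(I-\Pi)$. These have the stated form, with $2\Pi-I=\bs e\cdot\bs\sigma$.
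\end{proof}

\subsection{Coherent states}

Product states provide the usual link between the chain and the classical magnet \cite{Kr04}. Divide the chain into $N$ consecutive blocks of length $L/N+O(1)$. Let $\langle\,\cdot\,\rangle$ be the expectation in the product state whose spins in the $j$th block point along $\bs e_j$, and write $\bs e(l)$ for the direction at site $l$. Put $\hat\Delta(\zeta)=(\zeta/L)^L\hat T(L/\zeta)$. For fixed real $\zeta\neq0$,
\begin{align*}
\langle\hat\Delta(\zeta)\rangle&=\tr\prod_{l=1}^L\Bigl(I+\frac{\ii\zeta}{2L}\,\bs e(l)\cdot\bs\sigma\Bigr),\\
\langle\hat\Delta(\zeta)^2\rangle&=\tr_{\C^2\otimes\C^2}\prod_{l=1}^L\Bigl(I+\frac{\ii\zeta}{2L}\,\bs e(l)\cdot(\bs\sigma\otimes I+I\otimes\bs\sigma)+O(L^{-2})\Bigr).
\end{align*}
By Lemma~\ref{lem-factor}, these tend to $f_N(\zeta)$ and $f_N(\zeta)^2$. Let $\zeta_1,\zeta_2,\dots$ be dense in $\R\setminus\{0\}$. Then
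\[
\Bigl\langle\sum_{j=1}^N\bigl(\hat\Delta(\zeta_j)-f_N(\zeta_j)\bigr)^2\Bigr\rangle\to0,\qquad L\to\infty.
\]
The operators $\hat\Delta(\zeta)$, $\zeta\in\R$, are self-adjoint and commute, and each of their joint eigenspaces contains a Bethe state. Hence for every $L\geq L_0(N)$ some Bethe state satisfies $|\Delta^L(1/\zeta_j)-f_N(\zeta_j)|\leq1/N$ for all $j\leq N$. Letting $N$ grow slowly with $L$, we get $\Delta^L\to\Delta$ at all the points $1/\zeta_j$. Vitali's theorem completes the proof of part (a).

\subsection{The support of the limiting measure}

Equation \eqref{cos-eq} is contained in Lemma~\ref{lem-states}. Put $\tilde p=G_{\tilde\mu}-\frac1{2z}$, and let $Z$ be a compact subset of $\{z\in\C\setminus\{0\}:\Delta^2\neq4\}$. We claim that there is $c>0$ such that
\[
\tilde\mu(B(z,r))\geq cr\qquad\text{for }z\in Z\cap\supp\tilde\mu,\quad r\leq c.
\]
By the Vitali covering lemma, the claim implies that $Z\cap\supp\tilde\mu$ has finite length.

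If the claim fails, there are points $z_j\to z_0\in Z$ of the support and radii $r_j\to0$ with $\tilde\mu(B(z_j,r_j))=o(r_j)$. Splitting off the contribution of this disk, we write
\[
\tilde p(z_j+r_jy)=h_j(y)+o(1)\quad\text{in }L^1(B(0,1)),
\]
with $h_j$ holomorphic in the unit disk. By \eqref{cos-eq}, $\Im\tilde p$ is bounded near $z_0$, so $\Im h_j$ is bounded in $L^1$. After subtracting multiples of $2\pi$, a subsequence of $h_j$ converges locally uniformly. The limit $h$ satisfies $2\cos h=\Delta(z_0)$ and is therefore constant. Thus there are holomorphic branches $p_j$ of $\arccos(\Delta/2)$ near $z_0$ such that
\[
(\tilde p-p_j)(z_j+r_jy)\to0\quad\text{in }L^1(B(0,\tfrac12)).
\]
Distinct branches are uniformly separated near $z_0$. Lemma~\ref{lem-gap} now shows that $\tilde p=p_j$ near $z_j$ for large $j$. This contradicts $z_j\in\supp\tilde\mu$ and completes the proof of Theorem~\ref{thm-curves}.\qed

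%=========================================================%
\section{The stability criterion}\label{sec:stable}

\subsection{Proof of Theorem~\ref{thm-stable}(a)}

Let $\Delta^L\to\Delta$, and let $\tilde\mu$ be an accumulation point of $\mu^L$, of mass $\tilde\alpha\leq\frac12$. Put $\tilde p=G_{\tilde\mu}-\frac1{2z}$. By \eqref{cos-eq}, $\tilde p\in\pm p+2\pi\Z$ a.e. As $t\to\infty$, (F1) gives
\[
t\tilde p(ty)\to\frac{\tilde\alpha-\frac12}y,\qquad tp(ty)\to\frac{\alpha-\frac12}y\qquad\text{in }L^1_\loc.
\]
Hence $\tilde\alpha-\frac12=\pm(\alpha-\frac12)$, and so $\tilde\alpha=\alpha$. On the annulus $\frac12<|y|<2$, the function $t(\tilde p-p)(ty)$ therefore tends to zero in $L^1$. Its $\bar\partial$-derivative is nonnegative, and its nonzero values are bounded away from zero because $\alpha\neq\frac12$. By Lemma~\ref{lem-gap} it vanishes near $|y|=1$ for all large $t$. So $\tilde\mu$ has compact support, and $G_{\tilde\mu}=G$ near $\infty$. Lemma~\ref{lem-rigid} with $\eta=1$ gives $\tilde\mu=\mu$.\qed

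\subsection{Proof of Theorem~\ref{thm-stable}(b)}

Suppose that $\mu^L\to\mu$. By normality and Lemma~\ref{lem-states}, $\Delta^L\to\Delta$. Let $p(b)=\pi m$, and take a small circle around $b$ on which $\sin p\neq0$. By Lemma~\ref{lem-states}, the roots stay away from this circle. Let $N_L\geq0$ be the number of roots inside it.

We first use \eqref{unitary} at $u=Lx+\frac\ii2$, with $x$ real and near $b$. It gives
\[
\bigl|\Delta^L\bigl(x+\tfrac\ii{2L}\bigr)\bigr|\leq2\,\frac{|Lx+\ii|^L}{|Lx+\frac\ii2|^L}=2\eul^{3/(8Lx^2)}+O(L^{-3}).
\]
Since $\Delta^L$ is real on $\R$, we have $\Re\Delta^L(x+\frac\ii{2L})=\Delta^L(x)+O(L^{-2})$. Therefore
\begin{equation}\label{Lambda-bound}
|\Lambda^L(x)|\leq2+O(L^{-2}).
\end{equation}

For small $q$, the function $2\cos q$ is a conformal function of $q^2$. So the relation $2\cos\sqrt{\Psi^L}=(-1)^m\Lambda^L$ defines holomorphic functions $\Psi^L$ on the closed disk, which are real on $\R$ and converge to $(p-\pi m)^2$. The limit has a double zero at $b$. Hence
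\[
\Psi^L=\bigl((z-b_L)^2+d_L\bigr)h_L^2,\qquad b_L\to b,\quad d_L\to0,\quad h_L\to\frac{p-\pi m}{z-b},
\]
with $b_L,d_L\in\R$ and $h_L$ real on $\R$. By \eqref{Lambda-bound}, $d_L\geq-CL^{-2}$. Take the branch of $\sqrt{\Psi^L}$ close to $p-\pi m$ on the circle. Since $p'(b)<0$,
\[
\frac1{2\pi\ii}\oint\sqrt{\Psi^L}\,\dd z=d_L\Bigl(\frac{p'(b)}2+o(1)\Bigr)\leq C'L^{-2}.
\]

On the other hand, \eqref{expansion} gives
\[
\sqrt{\Psi^L}=p^L-\pi m+\frac{(p^L)'\cot p^L}{2L}+O(L^{-2})
\]
on the circle, along which $\sin p^L$ has winding number one. The same integral is thus equal to $(N_L+\frac12)/L+O(L^{-2})$. This is a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm-stable}(c)}

We begin by counting the zeros of $1-\Delta^2/4=\sin^2p$. For a large integer $N$, the function $p$ maps a neighborhood $\mathcal O$ of $0$ conformally onto $\{|p|>(N+\frac12)\pi\}\subset\hat\C$. By the argument principle, $\sin^2p$ has $2(2N+1)$ zeros in $\hat\C\setminus\overline{\mathcal O}$. The endpoints of the cuts account for $2K$ of them. By nondegeneracy, the others are $2N+1-K$ double zeros off $\Gamma$, one of which is $\infty$.

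Suppose that all the finite double zeros are real and that $p'>0$ at each of them. Let $z$ move along the real axis outside $\mathcal O$, to the right and through $\infty$. Then $p$ goes from $-(N+\frac12)\pi$ to $(N+\frac12)\pi$. It crosses $\pi\Z$ upward at each double zero; at $\infty$ this holds because $\alpha<\frac12$. At $x_k$ it jumps from $\pi(n_k-\rho(x_k))$ to $\pi(n_k+\rho(x_k))$, and $\rho(x_k)\notin\Z$ by nondegeneracy. Counting multiples of $\pi$ gives
\[
2N+1=(2N+1-K)+\sum_{k=1}^K\bigl(1+2\lfloor\rho(x_k)\rfloor\bigr).
\]
Thus all $\rho(x_k)<1$, contrary to the hypothesis.

So there is a double zero $b\notin\Gamma$ which is either real with $p'(b)<0$, or nonreal. In the first case $\mu$ is not stable, by part (b) and Theorem~\ref{thm-curves}. Assume that $b\notin\R$, and take a small circle around $b$. For a function $\tilde\Delta$ close to $\Delta$ on this circle, put
\[
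J(\tilde\Delta)=\frac1{2\pi\ii}\oint\arccos(\tilde\Delta/2)\,\dd z,
\]
using the branch close to $p$. For $\theta\in\R$ and $0\leq\epsilon\leq1$, the functions
\[
\Delta_1(z)=2-\Bigl(1-\cos\frac1{4z}\Bigr)\Bigl(1+\cos\Bigl(\frac1{4z}+\theta\Bigr)\Bigr),\qquad\Delta_\epsilon=(1-\epsilon)\Delta+\epsilon\Delta_1
\]
are admissible. A residue computation gives
\[
J(\Delta_\epsilon)=\epsilon\,\frac{1-\Delta_1(b)/\Delta(b)}{p'(b)}+O(\epsilon^2).
\]
Since $b\notin\R$, the point $\Delta_1(b)$ traces a nondegenerate ellipse as $\theta$ varies. We can therefore fix $\theta$ so that $\Im J(\Delta_\epsilon)\neq0$ for small $\epsilon>0$.

Apply Theorem~\ref{thm-curves} to each $\Delta_\epsilon$, and let $\epsilon$ tend to zero slowly as $L\to\infty$. This gives Bethe states with
\[
\Delta^L\to\Delta,\qquad L\,|\Im J(\Delta^L)|\to\infty.
\]
If $\mu$ were stable, then $\mu^L\to\mu$, and by Lemma~\ref{lem-states} the roots would stay away from the circle. Then \eqref{expansion} would give $J(\Delta^L)=N_L/L+O(L^{-1})$, where $N_L$ is the number of roots inside the circle. This is a contradiction.\qed

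\subsection{Proof of Corollary~\ref{cor-one}}

Let $K=1$, with mode number $n=\pm1$, and put $q=p-\pi n$. The function $q^2$ is holomorphic in $\hat\C\setminus\{0\}$. Its expansions at $0$ and $\infty$ give
\[
q^2=\pi^2(t^2-2at+1),\qquad t=-\frac1{2\pi nz},\qquad a=1-2\alpha\in(0,1).
\]

We first show that $\rho_*=\rho(x_1)$. At a vertical point, $q^2\geq0$. Off the real axis this holds only for $t=a+\ii y$ with $0<|y|\leq\sqrt{1-a^2}$. These points form two arcs, each of which ends at an endpoint of $\Gamma$. Along either arc, $\Re z$ is strictly monotone, and $q$ is real and nonzero except at the endpoint. The function $\Re(g-\pi nz)=U-\frac12\log|z|-\pi n\Re z$ is constant on $\Gamma$ and has differential $\Re(q\,\dd z)$. It is therefore strictly monotone on every subarc that avoids $\Gamma$. No subarc is contained in $\Gamma$, since it would have to be vertical. So each arc meets $\Gamma$ only at the endpoint, and $\rho_*=\rho(x_1)$.

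If $\rho(x_1)\leq1$, Theorems~\ref{thm-curves} and~\ref{thm-stable}(a) show that $\mu$ is a limit of root distributions.

Now suppose that $\rho(x_1)>1$. For real $t$, the function $q/(\pi n)$ changes sign only at the point $t_1$ corresponding to $x_1$. It equals $-1$ at $t=0$ and is asymptotic to $t$ as $t\to+\infty$. Hence $t_1>0$, and
\[
q=-\pi n\sqrt{t^2-2at+1}\quad\text{for }t<t_1.
\]
The inequality $\rho(x_1)^2=t_1^2-2at_1+1>1$ gives $t_1>2a$. At the point $z=b$ with $t=2a$ we then find $p(b)=0$ and $p'(b)=-a/(2b^2)<0$. Theorem~\ref{thm-stable}(b) applies.\qed

%=========================================================%
\appendix
\section{Cauchy transforms with a gap in their values}

The following lemma is proved by an iteration of De Giorgi type.

\begin{lemma}\label{lem-gap}
There is $\epsilon_0>0$ with the following property. Let $\gamma\in L^1(B(z,r))$ be such that $\bar\partial\gamma$ is a nonnegative measure and $|\gamma|\geq c>0$ a.e.\ on $\{\gamma\neq0\}$. If $\int_{B(z,r)}|\gamma|\leq\epsilon_0cr^2$, then $\gamma=0$ a.e.\ in $B(z,r/2)$.
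\end{lemma}

\begin{proof}
By scaling, assume that $z=0$ and $c=r=1$. Put $I(t)=\int_{B(0,t)}|\gamma|$. For $\frac12\leq t<t'\leq1$, let $\chi\geq0$ be a cutoff function equal to one on $B(0,t)$, supported in $B(0,t')$, with $|\nabla\chi|\leq C/(t'-t)$. The measure $\chi\bar\partial\gamma$ is nonnegative and has mass $-\int\gamma\,\bar\partial\chi$. So $\bar\partial(\chi\gamma)$ has total variation at most $CI(t')/(t'-t)$. The function $\pi\chi\gamma$ is the Cauchy transform of this measure, and $1/z\in L^{3/2}_\loc$. Hence
\[
I(t)\leq\int|\chi\gamma|^{3/2}\leq C(t'-t)^{-3/2}I(t')^{3/2}.
\]
For $I_j=I(\frac12+2^{-j-1})$ this gives $I_{j+1}\leq C2^{3j/2}I_j^{3/2}$. If $\epsilon_0$ is small, then $I_j\leq8^{-j}\epsilon_0$ by induction, and so $I(\frac12)=0$.
\end{proof}

\section{Solutions with small fillings}\label{app:small}

\begin{proof}[Proof of Proposition~\ref{prop-small}]
On $[-1,1]$ we have $\int\log|s-t|\,\dd\omega(t)=s^2+\text{const}$. So \eqref{kmmz} says that, for each $k$, the function
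\begin{multline*}
\alpha_k\Bigl(s^2+\int\log\frac{\varphi_k(s)-\varphi_k(t)}{s-t}\,\dd\omega(t)\Bigr)+\sum_{l\neq k}\alpha_l\int\log(\varphi_k(s)-\varphi_l(t))\,\dd\omega(t)\\
-\frac12\log\varphi_k(s)-\pi n_k\varphi_k(s)
\end{multline*}
is constant in $s$. Substitute $\alpha_k=\epsilon^2a_k$ and $\varphi_k=-(1+\ii\epsilon\psi_k)/(2\pi n_k)$, where $\psi_k$ belongs to the space $H^\infty$ of bounded holomorphic functions on $|s|<3$. Subtract the value at $s=0$ and divide by $\epsilon^2$. Near $\epsilon=0$ and $\psi_k=2\sqrt{a_k}\,s$, the result is an analytic function of $(\epsilon,\psi_1,\dots,\psi_K)$ with values in $sH^\infty$. At $\epsilon=0$ it equals, up to constants,
\[
a_k\Bigl(s^2+\int\log\frac{\psi_k(s)-\psi_k(t)}{s-t}\,\dd\omega(t)\Bigr)-\frac{\psi_k^2}4,
\]
and so it vanishes for $\psi_k=2\sqrt{a_k}\,s$. The derivative at this point is
\[
\chi\mapsto\sqrt{a_k}\,\bigl(\mathcal D\chi(s)-\mathcal D\chi(0)-s\chi(s)\bigr),\qquad\mathcal D\chi(s)=\frac12\int\frac{\chi(s)-\chi(t)}{s-t}\,\dd\omega(t).
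\]
In the supremum norm, $\|s\chi\|=3\|\chi\|$ and $\|\mathcal D\chi\|\leq\frac12\|\chi\|$. The derivative is therefore an isomorphism from $H^\infty$ onto $sH^\infty$.

The implicit function theorem gives a unique nearby solution for small $\epsilon$. The maps $\psi_k$ are close to linear, hence injective near $[-1,1]$. By uniqueness they are invariant under $\psi(s)\mapsto-\overline{\psi(-\bar s)}$, which is the symmetry in condition (ii). The arcs have length comparable to $\epsilon$ and lie near the distinct points $-1/(2\pi n_k)$. Finally, $\rho\leq\frac2\pi\alpha_k/|\varphi_k'|=O(\epsilon)$ on $\Gamma_k$.
\end{proof}

%=========================================================%
\begin{thebibliography}{99}

\bibitem{BBG08} T.~Bargheer, N.~Beisert, and N.~Gromov, \emph{Quantum stability for the Heisenberg ferromagnet}, New J. Phys. \textbf{10} (2008), 103023.

\bibitem{BMSZ03} N.~Beisert, J.~A. Minahan, M.~Staudacher, and K.~Zarembo, \emph{Stringing spins and spinning strings}, J. High Energy Phys. \textbf{09} (2003), 010.

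\bibitem{BTZ05} N.~Beisert, A.~A. Tseytlin, and K.~Zarembo, \emph{Matching quantum strings to quantum spins: one-loop vs.\ finite-size corrections}, Nuclear Phys. B \textbf{715} (2005), 190--210.

\bibitem{BB09} J.~Borcea and R.~B{\o}gvad, \emph{Piecewise harmonic subharmonic functions and positive Cauchy transforms}, Pacific J. Math. \textbf{240} (2009), 231--265.

\bibitem{BO26} A.~Bufetov and E.~Obukhov, \emph{The limit shape of uniform alternating sign matrices}, arXiv:2612.02173.

\bibitem{DVZ94} P.~Deift, S.~Venakides, and X.~Zhou, \emph{The collisionless shock region for the long-time behavior of solutions of the KdV equation}, Comm. Pure Appl. Math. \textbf{47} (1994), 199--206.

\bibitem{DS00} A.~Dhar and B.~S. Shastry, \emph{Bloch walls and macroscopic string states in Bethe's solution of the Heisenberg ferromagnetic linear chain}, Phys. Rev. Lett. \textbf{85} (2000), 2813--2816.

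\bibitem{GK06} N.~Gromov and V.~Kazakov, \emph{Double scaling and finite size corrections in $sl(2)$ spin chain}, Nuclear Phys. B \textbf{736} (2006), 199--224.

\bibitem{Ha19} J.~Haah, \emph{Product decomposition of periodic functions in quantum signal processing}, Quantum \textbf{3} (2019), 190.

\bibitem{HLPS05} R.~Hern\'andez, E.~L\'opez, A.~Peri\'a\~nez, and G.~Sierra, \emph{Finite size effects in ferromagnetic spin chains and quantum corrections to classical strings}, J. High Energy Phys. \textbf{06} (2005), 011.

\bibitem{Ho83} L.~H\"ormander, \emph{The analysis of linear partial differential operators I, II}, Springer, Berlin, 1983.

\bibitem{KMMZ04} V.~A. Kazakov, A.~Marshakov, J.~A. Minahan, and K.~Zarembo, \emph{Classical/quantum integrability in AdS/CFT}, J. High Energy Phys. \textbf{05} (2004), 024.

\bibitem{Ko18} K.~K. Kozlowski, \emph{On condensation properties of Bethe roots associated with the XXZ chain}, Comm. Math. Phys. \textbf{357} (2018), 1009--1069.

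\bibitem{Kr04} M.~Kruczenski, \emph{Spin chains and string theory}, Phys. Rev. Lett. \textbf{93} (2004), 161602.

\bibitem{KM01} A.~B.~J. Kuijlaars and K.~T.-R. McLaughlin, \emph{Riemann--Hilbert analysis for Laguerre polynomials with large negative parameter}, Comput. Methods Funct. Theory \textbf{1} (2001), 205--233.

\bibitem{Ll78} N.~G. Lloyd, \emph{Degree theory}, Cambridge University Press, Cambridge, 1978.

\bibitem{MR11} A.~Mart\'inez-Finkelshtein and E.~A. Rakhmanov, \emph{Critical measures, quadratic differentials, and weak limits of zeros of Stieltjes polynomials}, Comm. Math. Phys. \textbf{302} (2011), 53--111.

\bibitem{Mi20} Y.~Miao, \emph{An exact solution to asymptotic Bethe equation}, arXiv:2010.10160.

\bibitem{MIG21} Y.~Miao, E.~Ilievski, and O.~Gamayun, \emph{Semi-classical quantisation of magnetic solitons in the anisotropic Heisenberg quantum chain}, SciPost Phys. \textbf{10} (2021), 086.

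\bibitem{MTV09} E.~Mukhin, V.~Tarasov, and A.~Varchenko, \emph{Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum}, Comm. Math. Phys. \textbf{288} (2009), 1--42.

\bibitem{PS99} G.~P. Pronko and Yu.~G. Stroganov, \emph{Bethe equations ``on the wrong side of the equator''}, J. Phys. A \textbf{32} (1999), 2333--2340.

\bibitem{ST97} E.~B. Saff and V.~Totik, \emph{Logarithmic potentials with external fields}, Springer, Berlin, 1997.

\bibitem{SD01} B.~S. Shastry and A.~Dhar, \emph{Solution of a generalized Stieltjes problem}, J. Phys. A \textbf{34} (2001), 6197--6208.

\bibitem{Su95} B.~Sutherland, \emph{Low-lying eigenstates of the one-dimensional Heisenberg ferromagnet for any magnetization and momentum}, Phys. Rev. Lett. \textbf{74} (1995), 816--819.

\bibitem{Sz75} G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc., Providence, RI, 1975.

\bibitem{YY66} C.~N. Yang and C.~P. Yang, \emph{One-dimensional chain of anisotropic spin-spin interactions. I}, Phys. Rev. \textbf{150} (1966), 321--327.

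\end{thebibliography}
\end{document}
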